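\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hd}{\rightarrow_h}
\newcommand{\ih}{\emph{IH}}

\title{The confluence of combinatory strong reduction\\ by a context lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note contains a short, self-contained proof that Curry's strong
reduction is confluent. It combines Minari's transitivity-free rules for
equality with a context lemma in the style of Milner. It needs no
$\lambda$-terms, residuals, parallel reductions or termination argument, and
no other confluence theorem.
\end{abstract}

\section{Introduction}

Strong reduction plays, for combinators, the part that $\beta\eta$-reduction
plays for $\lambda$-terms. Curry and Feys \cite[\S 6F]{curry} derived its
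confluence from the Church--Rosser theorem for $\beta\eta$. Whether this
detour can be avoided became the first problem of the TLCA list \cite{tlca}.
It was solved independently by David \cite{david}, through finite
developments in a calculus of marked terms, and by Minari \cite{minari},
through the elimination of transitivity from a proof system for extensional
equality.

I present a simpler proof. It starts from Minari's rules, but replaces the
elimination of transitivity by a context lemma for the combinators that these
rules cannot tell apart. Every induction in it is on a single parameter.

Section \ref{s2} recalls the definitions, states the theorem and explains the
plan. Section \ref{s3} studies the auxiliary proof system, and section
\ref{s4} derives the theorem. Section \ref{s5} compares the argument with the
earlier ones.

\section{The theorem and the idea of its proof}\label{s2}

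\subsection{Combinatory Logic}

\begin{definition}
An \emph{atom} is a variable or one of the constants $S,K,I$.
\emph{Combinators} are built from atoms by application, written $(u\ v)$.
\end{definition}

As in \cite{david}, a combinator may thus contain variables. Application
associates to the left. If $\vec a=a_1,\dots,a_n$ is a possibly empty sequence
of combinators, $(u\ \vec a)$ stands for $(u\ a_1\ \dots\ a_n)$. Each
combinator can be written in exactly one way as $(\alpha\ \vec a)$ with
$\alpha$ an atom, called its \emph{head}. I write $x\notin u$ when $x$ does
not occur in $u$. Substitution for one variable is written $u[x:=a]$, and
simultaneous substitution $\sigma(u)$. The induction hypothesis is abbreviated
\ih.

\begin{definition}\label{abs}
The combinator $[x]u$ is given by the first of these clauses that applies.
\begin{enumerate}
\item $[x]u=(K\ u)$ when $x\notin u$.
\item $[x]x=I$.
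\item $[x](u_1\ x)=u_1$ when $x\notin u_1$.
\item $[x](u_1\ u_2)=(S\ [x]u_1\ [x]u_2)$.
\end{enumerate}
\end{definition}

In particular $x\notin [x]u$.

\begin{definition}\label{red}
\emph{Strong reduction} is the least relation $\succ$ such that:
\begin{enumerate}
\item $(I\ a)\succ a$, \quad $(K\ a\ b)\succ a$, \quad
$(S\ a\ b\ c)\succ(a\ c\ (b\ c))$;
\item if $u\succ v$, then $(u\ w)\succ(v\ w)$ and $(w\ u)\succ(w\ v)$;
\item if $u\succ v$, then $[x]u\succ[x]v$.
\end{enumerate}
Its reflexive and transitive closure is $\succ^*$. Two combinators $u,v$ are
\emph{joinable} if $u\succ^*w$ and $v\succ^*w$ for some $w$.
\end{definition}

\begin{theorem}\label{thm}
If $t\succ^*t_1$ and $t\succ^*t_2$, then $t_1$ and $t_2$ are joinable.
\end{theorem}

\subsection{The idea of the proof}

A combinator can be read as an abstraction in many ways, so its strong redexes
are hard to describe. The proof never describes them. It uses two relations
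instead.

The first one, $u\sim v$, is generated by five rules that visibly preserve
joinability. Up to presentation they are the rules of Minari's analytic system
\cite{minari}. The idea of reading a common reduct off a derivation (Lemma
\ref{join}) and the invertibility of the reduction rules (Lemma \ref{inv} with
$n=0$) are also his.

The second one, $u\simeq v$, says that $(u\ \vec a)$ and $(v\ \vec a)$ are
related by $\sim$ to the same combinators, whatever $\vec a$ is. It is
contained in $\sim$, and it is transitive \emph{by definition}. It is
therefore enough to show that it contains $\succ$. The main point is that
$\simeq$ is a congruence: combinators that can be exchanged in head position
can be exchanged everywhere. This is an analogue of Milner's context lemma
\cite{milner}, with ``$\sim t$'' as the observation. I borrow the usual device
for proving such lemmas, which is to treat the head occurrence separately from
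the others.

\section{An auxiliary proof system}\label{s3}

\subsection{Some definitions}

\begin{definition}
\emph{Head reduction} consists of the following steps and no others:
\[
(I\ a\ \vec d)\hd(a\ \vec d),\qquad
(K\ a\ b\ \vec d)\hd(a\ \vec d),\qquad
(S\ a\ b\ c\ \vec d)\hd(a\ c\ (b\ c)\ \vec d).
\]
\end{definition}

Which step applies, if any, depends only on the head and on the number of its
arguments. This gives three facts.
\begin{itemize}
\item[(H1)] A combinator has at most one head reduct.
\item[(H2)] If $u\hd u'$, then $(u\ \vec a)\hd(u'\ \vec a)$ and
$\sigma(u)\hd\sigma(u')$.
\item[(H3)] If the head of $p$ is not $x$ and $p[x:=a]\hd w$, then $p\hd p'$
for some $p'$ such that $w=p'[x:=a]$.
\end{itemize}

\begin{definition}
The relation $\sim$ is generated by the rules below. In (At), $\alpha$ is an
atom. In (Ext), $x$ is a variable that occurs neither in $u$ nor in $v$.
\[
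\frac{}{\alpha\sim\alpha}\ \text{(At)}\qquad
\frac{u_1\sim v_1\qquad u_2\sim v_2}{(u_1\ u_2)\sim(v_1\ v_2)}\ \text{(App)}
\qquad
\frac{(u\ x)\sim(v\ x)}{u\sim v}\ \text{(Ext)}
\]
\[
\frac{u\hd u'\qquad u'\sim v}{u\sim v}\ \text{(L)}\qquad\qquad
\frac{u\sim v'\qquad v\hd v'}{u\sim v}\ \text{(R)}
\]
\end{definition}

By (At) and (App), $\sim$ is reflexive. An \emph{induction on $u\sim v$} is an
induction on the height of a derivation, with one case for each possible last
rule. Exchanging two variables throughout a derivation gives a derivation of
the same height. So in the case (Ext) I always take $x$ \emph{fresh}, that is,
outside the finitely many combinators under consideration.

\subsection{Some properties of $\sim$}

\begin{lemma}\label{join}
If $u\sim v$, then $u$ and $v$ are joinable.
\end{lemma}
\begin{proof}
By induction on $u\sim v$. The case (At) is trivial. For (App), apply a common
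reduct of $u_1,v_1$ to a common reduct of $u_2,v_2$. For (L) and (R), note
that $\hd$ is contained in $\succ$. For (Ext), let $w$ be a common reduct of
$(u\ x)$ and $(v\ x)$. Applying $[x]$ to each step of the two reductions gives
$u=[x](u\ x)\succ^*[x]w$ and $v=[x](v\ x)\succ^*[x]w$.
\end{proof}

\begin{lemma}\label{subst}
If $u\sim v$ and $a\sim b$, then $u[y:=a]\sim v[y:=b]$.
\end{lemma}
\begin{proof}
By induction on $u\sim v$. The axiom $y\sim y$ becomes $a\sim b$, and the other
axioms do not change. In the remaining cases, apply the \ih\ and then the same
rule. This is allowed by (H2) for (L) and (R), and by the freshness of $x$ for
(Ext).
\end{proof}

Only the case $n=0$ of the next lemma is used later. The extra arguments let
the induction pass through (App) even when that rule splits the head redex.

\begin{lemma}\label{inv}
Let $u\sim v$ and $a_i\sim b_i$ for $1\le i\le n$. If $(u\ \vec a)\hd w$, then
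$w\sim(v\ \vec b)$.
\end{lemma}
\begin{proof}
By induction on $u\sim v$, for all $n,\vec a,\vec b,w$.
\begin{itemize}
\item (At). Here $u=v$ is an atom, so the same kind of head step gives
$(v\ \vec b)\hd w'$. The combinator $w$ is built from the $a_i$ by
applications, and $w'$ is built in the same way from the $b_i$. Hence
$w\sim w'$ by (App), and (R) concludes.

\item (App). Apply the \ih\ to $u_1\sim v_1$, with the sequences $u_2,\vec a$
and $v_2,\vec b$.

\item (L). By (H2) and (H1), $w=(u'\ \vec a)$. Since $u'\sim v$, the result
follows by (App).

\item (R). The \ih\ gives $w\sim(v'\ \vec b)$. Conclude by (H2) and (R).

\item (Ext) with $n=0$. Since $(u\ x)\hd(w\ x)$, the \ih\ gives
$(w\ x)\sim(v\ x)$. Conclude by (Ext).

\item (Ext) with $n>0$. As $x$ is fresh, (H3) gives
$(u\ x\ a_2\ \dots\ a_n)\hd w'$ with $w=w'[x:=a_1]$. By the \ih,
$w'\sim(v\ x\ b_2\ \dots\ b_n)$. Conclude by Lemma \ref{subst}, substituting
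$a_1$ for $x$ on the left and $b_1$ on the right.\qedhere
\end{itemize}
\end{proof}

\subsection{The context lemma}

\begin{definition}\label{simeq}
I write $u\simeq v$ if, for every sequence $\vec a$ and every combinator $t$,
\[
(u\ \vec a)\sim t\quad\Longleftrightarrow\quad(v\ \vec a)\sim t .
\]
\end{definition}

This is clearly an equivalence relation.

\begin{lemma}[Context lemma]\label{context}
Let $u\simeq v$ and $z\notin u$. If $p[z:=u]\sim t$, then $p[z:=v]\sim t$.
\end{lemma}
\begin{proof}
Write $p^u$ for $p[z:=u]$ and $p^v$ for $p[z:=v]$. The proof is by induction on
$p^u\sim t$, for all $p$ and $t$.

Assume first that the head of $p$ is not $z$.
\begin{itemize}
\item (At). Then $p$ is an atom other than $z$, so $p^v=p^u$.

\item (App). Since $p\ne z$, we have $p=(p_1\ p_2)$ and $t=(t_1\ t_2)$, and the
premises are $p_i^u\sim t_i$. Use the \ih\ twice, and then (App).

\item (L). By (H3), the premise is $q^u\sim t$ for some $q$ such that
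$p\hd q$. The \ih\ gives $q^v\sim t$ and (H2) gives $p^v\hd q^v$. Use (L).

\item (R). The premise is $p^u\sim t'$ with $t\hd t'$. Use the \ih\ and (R).

\item (Ext). As $x$ is fresh, the premise is $(p\ x)^u\sim(t\ x)$. The \ih\
gives $(p^v\ x)\sim(t\ x)$. Use (Ext).
\end{itemize}

Assume now that $p=(z\ p_1\ \dots\ p_n)$, and let $q=(u\ p_1\ \dots\ p_n)$.
Since $z\notin u$, the head of $q$ is not $z$ and $q^u=p^u$. The case just
treated thus applies to $q$, with the very same derivation, and gives
$(u\ p_1^v\ \dots\ p_n^v)\sim t$. Since $u\simeq v$, it follows that
$(v\ p_1^v\ \dots\ p_n^v)\sim t$, which is $p^v\sim t$.
\end{proof}

\begin{lemma}\label{cong}
The relation $\simeq$ has the following properties.
\begin{enumerate}
\item If $u\hd v$, then $u\simeq v$.
\item If $u\simeq v$, then $(u\ w)\simeq(v\ w)$ and $(w\ u)\simeq(w\ v)$.
\item If $(u\ c)\simeq(v\ c)$ for every $c$, then $u\simeq v$.
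\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $(u\ \vec a)\hd(v\ \vec a)$. The implication from left to right in
Definition \ref{simeq} is Lemma \ref{inv} with $n=0$. Its converse is rule (L).

(2) Take $z$ fresh and apply Lemma \ref{context} to $p=(z\ w\ \vec a)$ and to
$p=(w\ z\ \vec a)$. For the converse implications, exchange $u$ and $v$.

(3) For non-empty $\vec a$, the required equivalence is given by the hypothesis
with $c=a_1$. For empty $\vec a$, assume $u\sim t$ and take $x$ fresh. Then
$(u\ x)\sim(t\ x)$ by (App), so $(v\ x)\sim(t\ x)$ by the hypothesis, and
$v\sim t$ by (Ext). The converse is symmetric.
\end{proof}

\section{Proof of theorem \ref{thm}}\label{s4}

What is left is the familiar check that an equivalence relation with the three
properties of Lemma \ref{cong} contains strong reduction. Let $\sigma^x_c$ be
the substitution that sends $x$ to $c$ and agrees with $\sigma$ elsewhere.

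\begin{lemma}\label{beta}
For all $u,x,c$ and $\sigma$, we have $(\sigma([x]u)\ c)\simeq\sigma^x_c(u)$.
\end{lemma}
\begin{proof}
By induction on $u$, following Definition \ref{abs}. In clauses (1) and (2),
the right-hand side is the head reduct of the left-hand side, and Lemma
\ref{cong}(1) applies. In clause (3) the two sides are identical. In clause
(4), the left-hand side has the head reduct
\[
(\sigma([x]u_1)\ c\ (\sigma([x]u_2)\ c)),
\]
and the result follows from the \ih\ and Lemma \ref{cong}(1,2).
\end{proof}

\begin{lemma}\label{sound}
If $u\succ v$, then $\sigma(u)\simeq\sigma(v)$ for every substitution $\sigma$.
\end{lemma}
\begin{proof}
By induction on the derivation of $u\succ v$ from Definition \ref{red}. Rules
(1) and (2) are handled by points (1) and (2) of Lemma \ref{cong}. For rule
(3), let $[x]u\succ[x]v$ come from $u\succ v$. For every $c$, Lemma \ref{beta}
and the \ih\ give
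\[
(\sigma([x]u)\ c)\ \simeq\ \sigma^x_c(u)\ \simeq\ \sigma^x_c(v)\ \simeq\
(\sigma([x]v)\ c).
\]
Hence $\sigma([x]u)\simeq\sigma([x]v)$ by Lemma \ref{cong}(3).
\end{proof}

\noindent{\bf Theorem \ref{thm}.} {\em If $t\succ^*t_1$ and $t\succ^*t_2$, then
$t_1$ and $t_2$ are joinable.}

\begin{proof}
Since $\simeq$ is an equivalence relation, Lemma \ref{sound} with the identity
substitution gives $t_1\simeq t_2$. From $t_2\sim t_2$ we then get
$t_1\sim t_2$. By Lemma \ref{join}, $t_1$ and $t_2$ are joinable.
\end{proof}

\section{Final remarks}\label{s5}

The equation $[x](u\ x)=u$ is needed at one place only, the case (Ext) of Lemma
\ref{join}. David \cite{david} observes that confluence fails when the
corresponding clause is left out of Definition \ref{abs}.

The proof of Curry and Feys is brief once the theory of the $\lambda$-calculus
is granted. Written out from the definitions, it needs a second language with
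bound variables and capture-avoiding substitution, the confluence of
$\beta\eta$ (for instance by parallel reductions \cite{takahashi}), and two
translations with their substitution and simulation properties. David's proof
needs a second abstraction and reduction, marked terms, finiteness of
developments, Newman's lemma and two commutation lemmas. None of these is used
above, and neither is the confluence of weak reduction. The only fact about two
steps issued from one combinator that enters the argument is (H1).

The closest proof is Minari's \cite{minari,slides}, where confluence is a
corollary of transitivity elimination. As I recall it, that elimination treats
a transitivity rule generalized to contexts and has four stages, which involve
complete developments of weak redexes and threefold lexicographic inductions.
Here only a head step has to be inverted, and no induction runs over two
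derivations at once. Lemma \ref{context}, proved once, carries both the weak
rules and extensionality under arbitrary contexts. Transitivity comes out at
the end as a by-product. Indeed, $u\sim v$ implies that $u$ and $v$ are
joinable, which implies $u\simeq v$, which implies $u\sim v$. The three
relations are thus one and the same equivalence relation.

\end{document}
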